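\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Critical growth and critical Schatten class\\ for positive unipotent operators}
\end{center}
\begin{center}
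{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
For positive operators $T$ with spectrum $\{1\}$, the exact range of validity of the inequality $T\geq I$ is determined on two scales.
A stochastic matrix with a zero diagonal entry and $\|(T-I)^n\|^{1/n}=O(1/n)$ is constructed, so that neither Zhang's exponent $1/2$ nor Drnov\v{s}ek's condition can be improved.
On $\ell^2$, the inequality is shown to follow from membership of $T-I$ in the Schatten class $\cS_p$ exactly when $p\leq 3$.
The constructions use scale functions of downward skip-free Markov chains at complex arguments.
\end{abstract}

\section{Introduction}

Let $T$ be a positive operator on a complex Banach lattice which is \textit{unipotent}, that is, $\sigma(T)=\{1\}$.
Huijsmans and de Pagter \cite[Problem 11]{HL} asked whether such an operator must satisfy
\begin{align}
T\geq I. \label{HdP}
\end{align}
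Unipotence says only that $\|(T-I)^n\|^{1/n}\to0$, while the known proofs of \eqref{HdP} for general positive operators need a quantitative form of this convergence.
The problem treated here is how much is really needed.
We solve it for the growth of the powers and for the Schatten classes.
The results are stated in Section \ref{section:main}.

Schaefer, Wolff and Arendt \cite{SWA} showed that a unipotent lattice homomorphism is the identity.
In finite dimensions, \eqref{HdP} follows from $\tr (T-I)^2=0$ (see \cite[Theorem 4.1]{Zhang}), and the same argument works on $\ell^2$ when $T-I$ is a Hilbert--Schmidt operator.
On an arbitrary Banach lattice, Zhang \cite[Theorem 5.1]{Zhang} proved \eqref{HdP} under the condition
\begin{align}
\|T^{-n}\|=O(\exp(cn^{\alpha})) \label{Zhang}
\end{align}
with $\alpha<1/2$.
Drnov\v{s}ek \cite{Drnovsek} proved it under the weaker condition
\begin{align}
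\limsup_{n\to\infty} n\|(T-I)^n\|^{1/n}\leq\gamma \label{Drnovsek}
\end{align}
with $\gamma=0$.
These theorems leave open what happens for $\alpha\geq1/2$ and for $\gamma>0$.
The history of the question, and counterexamples for cones which are not lattice cones, can be found in Badea and Gl\"uck \cite{BG}.

Our method comes from the theory of \textit{scale functions}, and we recall the part of it that serves as a guide.
Consider a Markov chain on $\bN:=\{0,1,2,\dots\}$ which moves down only by unit steps and is certainly absorbed at $0$.
Let $g^{(q)}(x)$ be the Laplace transform of the absorption time from $x$, and let $\lambda_0$ be the decay parameter.
Building on Bertoin \cite{Bertoin} and Noba \cite{Noba}, Yamato \cite{Yamato} introduced a scale function $W^{(q)}(x,y)$ and proved that it is a polynomial in $q$.
He showed that the potential density equals
\begin{align}
g^{(q)}(x)W^{(q)}(0,y)-W^{(q)}(x,y), \label{potential}
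\end{align}
and that for $-\lambda_0\leq\zeta<q$
\begin{align}
(q-\zeta)\sum_{y>0}W^{(\zeta)}(0,y)g^{(q)}(y)=1-\lim_{y\to\infty}\frac{W^{(\zeta)}(0,y)}{W^{(q)}(0,y)}. \label{key}
\end{align}
When the limit vanishes, the initial measure $W^{(\zeta)}(0,\cdot)$ gives the absorption time the transform $1/(q-\zeta)$.
This is how quasi-stationary distributions arise in \cite{Yamato}.

We let $\zeta$ be complex and integrate \eqref{key} against $\varphi(\zeta)d\zeta$ along contours.
This produces an initial measure with a prescribed transform $\varphi$.
If the chain is restarted from this measure at absorption, its eigenvalues solve $\varphi(q)=1$, and there is no solution when $1-\varphi$ is the reciprocal of an entire function of $1/q$.
Baranov and Yakubovich \cite{BY} used reciprocals of entire functions in this way to remove the spectrum of a self-adjoint operator by a rank one perturbation.
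Our measure is complex, but it is extremely small because the scale function is small on the contours. This is an instance of the spectral instability of long Jordan blocks (see \cite{TE}).
The measure can therefore be hidden under positive jump rates, by a multi-scale version of Brauer's rank one device \cite{Brauer}.
The zeros of the entire function have to be supplied as eigenvalues of finite chains. For this we use cycles, the extremal chains of Dmitriev and Dynkin \cite{DD}.
Each cycle brings further eigenvalues, which are removed in their turn.

\subsection{Main results}\label{section:main}

We first fix some notation.
For a matrix $B$ with countable index sets, put
\begin{align}
\|B\|:=\max\Big\{\sup_x\sum_y|B(x,y)|,\ \sup_y\sum_x|B(x,y)|\Big\}. \nonumber
\end{align}
This norm is submultiplicative and dominates the operator norm on $\ell^p$ for every $1\leq p\leq\infty$.
We call $B$ \textit{summable} if $\sum_{x,y}|B(x,y)|<\infty$.
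A \textit{$Q$-matrix} is a real matrix with non-negative off-diagonal entries and zero row sums.

Our first result reaches the boundary of the conditions \eqref{Zhang} and \eqref{Drnovsek}.
It is proved in Section \ref{section:proof}, together with its corollaries.

\begin{Thm}\label{thm:growth}
There exist a stochastic matrix $T$ on $\bN$ and a constant $C$ such that $T(0,0)=0$ and
\begin{align}
\|(T-I)^n\|^{1/n}\leq \frac{C}{n},\qquad \|T^{-n}\|\leq\exp\big(C+2\sqrt{Cn}\big)\qquad(n\geq1). \label{growth}
\end{align}
Moreover, $T$ is irreducible and positive recurrent, and $T-I$ is a norm limit of matrices with finitely many non-zero entries.
\end{Thm}

In particular \eqref{HdP} fails for $T$, but the point of the theorem is the rate \eqref{growth}.
Combined with \cite{Zhang} and \cite{Drnovsek}, it gives the exact thresholds.

\begin{Cor}\label{cor:threshold}
Let $1\leq p\leq\infty$, $\alpha,c>0$ and $\gamma\geq0$, and consider positive unipotent operators on $\ell^p$ with the operator norm.
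\begin{enumerate}
\item The condition \eqref{Zhang} implies \eqref{HdP} if and only if $\alpha<1/2$.
\item The condition \eqref{Drnovsek} implies \eqref{HdP} if and only if $\gamma=0$.
\end{enumerate}
\end{Cor}

We turn to the second scale.
Let $\cS_p$ be the class of compact operators on $\ell^2$ whose singular values are $p$-summable.
The trace argument extends beyond $p=2$, and it stops at $p=3$.
The proof of the next theorem is given in Section \ref{section:Schatten}.

\begin{Thm}\label{thm:Schatten}
The following holds on $\ell^2$, depending on the exponent $p$:
\begin{enumerate}
\item If $p\leq3$, every positive unipotent operator $T$ with $T-I\in\cS_p$ satisfies $T\geq I$.
\item If $p>3$, there is a unipotent stochastic matrix $T$ with $T-I\in\cS_p$ and $T(0,0)=0$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Both halves come from the cycle of length three.
It is the case of equality in the trace inequality behind (i).
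Its non-zero eigenvalues make the angle $\pi/6$ with the negative axis, and an entire function of order $\rho$ can be small outside a sector of any half-angle greater than $\pi/(2\rho)$.
This leads to (ii).
\end{Rem}

Theorem \ref{thm:growth} also has consequences for finite chains.
Write $\|\cdot\|_\infty$ for the largest absolute row sum, and let
\begin{align}
\mathcal{K}(M):=\sup\{\|Q\|_\infty\mid Q\text{ is a finite $Q$-matrix},\ \|\e^{-Q}\|_\infty\leq M\}. \nonumber
\end{align}
Kingman \cite{Kingman} asked whether $\mathcal{K}(M)$ is finite, and Gl\"uck \cite{Gluck} proved that it is.
For chains with $d$ states, the determinant gives $\|Q\|_\infty\leq2d\log M$.
By (ii) below, no bound of order $\log M$ holds uniformly in $d$.

\begin{Cor}\label{cor:finite}
There are constants $c,C>0$ with the following properties:
\begin{enumerate}
\item For every $n\geq1$, the infimum of $\|Q^n\|_\infty^{1/n}/\|Q\|_\infty$ over all non-zero finite $Q$-matrices lies between $1/(8\e n)$ and $C/n$.
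\item $\mathcal{K}(M)\geq c(\log M)^2$ for every $M>1$.
\end{enumerate}
\end{Cor}

\begin{Rem}
The lower bound in (i) is the classical argument for the Landau--Kolmogorov inequality; the new part is the upper bound.
We do not claim that the order in (ii) is exact.
\end{Rem}

\subsection*{Outline of the paper}

In Section \ref{section:removal}, the scale function is used to remove one eigenvalue by a very small perturbation.
Section \ref{section:cells} realizes the auxiliary eigenvalues by finite Markov chains and iterates the removal.
Section \ref{section:proof} restores positivity and proves Theorem \ref{thm:growth}.
Section \ref{section:Schatten} treats the Schatten classes.
The Appendix constructs the two entire functions that we need.

\section{Scale function and removal of an eigenvalue}\label{section:removal}

We describe an eigenvalue by its reciprocal $w$.
Define the \textit{depth} and the \textit{slope} of $w$ by
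\begin{align}
d(w):=-\Re w,\qquad a(w):=|\Im w|/d(w), \nonumber
\end{align}
the latter when $d(w)>0$.
For large $d$, set
\begin{align}
\eps(d):=\e^{-(\log d)^4},\qquad m(d):=\lceil d^{0.1}\rceil,\qquad s(d):=2^{-k^3}\ \ (2^k\leq d<2^{k+1}). \nonumber
\end{align}
As $d\to\infty$, the function $s(d)$ is smaller than every power of $1/d$, and $\eps(d)$ is smaller than every power of $s(d)$.
Let $J(d)$ be the lower bidiagonal matrix of size $m(d)$ with diagonal entries $-1/d$ and subdiagonal entries $1/d-2s(d)$.

Let $\rho\geq1$ and let $\Sigma$ be a closed subset of $\{z\mid\Re z\leq0.01,\ |\Im z|\leq(1-\Re z)^{1.01}\}$.
By a \textit{$(\rho,\Sigma)$-profile} we mean an everywhere convergent Laplace transform $F(z)=\int_0^\infty\e^{-zt}k(t)dt$ of a function $k\geq0$ such that, for some $c,C>0$,
\begin{align}
\begin{aligned}
|F(z)|&\leq\exp(C(1+|z|)^\rho)&&(z\in\bC),\\
F(-x)&\geq\e^{1+x}&&(x\geq0),\\
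|F(z)|&\leq\exp(-c(1+|z|)^{1/2})&&(z\notin\Sigma).
\end{aligned}\label{profile}
\end{align}
We use the sets
\begin{align}
\Sigma_\delta&:=\{z\mid|\Im z|\leq\delta(0.01-\Re z)\}, \nonumber\\
\Sigma_{K,\sigma}&:=\{z\mid-\Re z\geq K(1+|z|)^\sigma\}. \nonumber
\end{align}
The next lemma is proved in the Appendix.

\begin{Lem}\label{lem:profile}
\begin{enumerate}
\item If $\rho>3$ and $\tan(\pi/(2\rho))<\delta<1/\sqrt3$, a $(\rho,\Sigma_\delta)$-profile exists.
\item If $K\geq1$ and $100/101\leq\sigma<1$, a $(1,\Sigma_{0.01}\cup\Sigma_{K,\sigma})$-profile exists.
\end{enumerate}
\end{Lem}

In the rest of this section a $(\rho,\Sigma)$-profile $F$ is fixed.
The constants $c,C>0$, and the meaning of ``large'', depend only on $F$, $\rho$ and $\Sigma$.
Take a point $w_0$ such that
\begin{align}
D:=d(w_0)\text{ is large}\qquad\text{and}\qquad a(w_0)\leq D^{0.01}, \label{admissible}
\end{align}
and put
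\begin{align}
d_j:=\tfrac32\,2^jD,\quad m_j:=m(d_j)\quad(j\geq0),\qquad\Omega:=(w_0+D\Sigma)\cup(-D+D\Sigma). \nonumber
\end{align}
The assumptions on $\Sigma$ and $w_0$ give
\begin{align}
d(w)\geq0.99D,\qquad|w|\leq4d(w)^{1.01}\qquad(w\in\Omega). \label{Omega}
\end{align}
The goal of this section is the following proposition.

\begin{Prop}\label{prop:removal}
Under \eqref{admissible}, there are a set $Z\subset\Omega$ with at most $CR^\rho$ points in each disc $\{|w|\leq R\}$, $R\geq1$, and a complex matrix $A$ with the same index set as
\begin{align}
M:=(1/w_0)\oplus\bigoplus_{w\in Z}(1/w)\oplus\bigoplus_{j\geq0}J(d_j), \label{model}
\end{align}
such that, with $d[x]:=d(1/M(x,x))$,
\begin{align}
|A(x,y)-M(x,y)|&\leq\eps(d[x]\vee d[y])\quad\text{for all }x,y, \label{close}\\
\|A^n\|&\leq C^nn^{-n/\rho}\quad(n\geq1). \label{powers}
\end{align}
\end{Prop}

We begin with the entire function.

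\begin{Lem}\label{lem:h}
There is an entire function $h$ with $h(0)=0$ and the following properties:
\begin{enumerate}
\item $|h(w)|\leq\exp(-(D+|w|)^{1/3})$ for $w\notin\Omega$.
\item $|h(w)|\leq\exp(C|w|^\rho)$ for all $w$.
\item If $|u|\leq4$, then $h-u$ has exactly one zero in $\{|w-w_0|<\eps(D)\}$ and exactly $m_j$ zeros in $\{|w+d_j|<\eps(d_j)\}$, counted with multiplicity.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $N:=\lceil D^{1/2}\rceil$ and $h:=\Delta H$, where
\begin{align}
\Delta(w)&:=w\Big(1-\frac{w}{w_0}\Big)\prod_{j\geq0}\Big(1+\frac{w}{d_j}\Big)^{m_j}, \nonumber\\
H(w)&:=2F\Big(\frac{w+D}{D}\Big)^N\pm F\Big(\frac{w-w_0}{D}\Big)^N, \nonumber
\end{align}
and the sign is chosen so that $|H(w_0)|\geq F(0)^N$.
Both arguments of $F$ have real part $1-d(w)/D$.
Since $|F(z)|\leq F(\Re z)$, we have $|H|\leq3\Psi$ for $\Psi(w):=F(1-d(w)/D)^N$.
With $R:=D+|w|$, we also have
\begin{align}
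\log|\Delta(w)|\leq2\log R+\sum_jm_j\log(1+R/d_j)\leq CR^{0.1}. \nonumber
\end{align}

Let $w\notin\Omega$.
Each of the two arguments $z$ lies outside $\Sigma$ and satisfies $R\leq3D^{1.01}(1+|z|)$.
Hence $N(1+|z|)^{1/2}\geq R^{0.49}/2$, and (i) follows from \eqref{profile}.
This also gives (ii) for $|w|\leq D/2$.
For $|w|>D/2$ we have $R\leq3|w|$ and $\log\Psi(w)\leq CN(R/D)^\rho\leq CR^\rho$, which completes (ii).

For (iii), let $v$ be the center of one of the discs and let $d:=d(v)$.
By the choice of the sign and of the factor $2$,
\begin{align}
|H(v)|\geq\Psi(v)\geq\e^{Nd/D}\geq\exp(d^{1/2}). \nonumber
\end{align}
As $\log F$ is convex and decreasing on $\bR$, we have for $x\leq1$
\begin{align}
|F'(x)|/F(x)\leq\log F(x-1)-\log F(x)\leq C(1+|x|)^\rho. \nonumber
\end{align}
Together with $|F'(z)|\leq|F'(\Re z)|$, this gives $|H'|+|\nabla\Psi|\leq Cd^\rho\Psi$ on the closed disc.
The radius is $\eps(d)$, so $|H|\geq\Psi(v)/2$ there.

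On the boundary circle, the factor of $\Delta$ which vanishes at $v$ has modulus at least $(\eps(d)/|v|)^{m(d)}$.
If $v\neq w_0$, then $|1-w/w_0|\geq1/|w_0|$.
If $d_i\neq d$, then $d(w)/d_i\notin(0.7,1.9)$, and so
\begin{align}
|1+w/d_i|\geq|1-d(w)/d_i|\geq\exp(-C(1\wedge(d/d_i))). \nonumber
\end{align}
Thus $\log|\Delta|\geq-Cd^{0.1}(\log d)^4$ on the circle, and $|h|>4$ there.
Rouch\'e's theorem gives (iii).
\end{proof}

Next we choose a good value of $h$.
Put $x_j:=0.6\,d_j$, so that $x_j<d_j<x_{j+1}$, and $d(w)>x_0$ on $\Omega$.
Define
\begin{align}
\omega_j(w):=\exp(-d_j^{1/15})\quad(w\in\Omega),\qquad\omega_j(w):=\exp((\log d_j)^6)\quad(w\notin\Omega). \nonumber
\end{align}

\begin{Lem}\label{lem:u}
There is $u\in\bC$ with $|u-3|\leq1$ such that
\begin{align}
\sum_{h(w)=u}\frac{1}{|w|^3|h'(w)|^2}+\sum_{j\geq0}\exp(d_j^{1/15})\int_{d(w)=x_j}\Big|\frac{h}{h-u}\Big|\,\omega_j\,\frac{|dw|}{|w|^2}\leq1. \label{goodValue}
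\end{align}
\end{Lem}

\begin{proof}
We average over the disc $\{|u-3|\leq1\}$ with respect to area.
The preimage of this disc under $h$ lies in $\Omega$.
By the change of variables $u=h(w)$, the average of the first sum is at most the area integral of $|w|^{-3}$ over $\Omega$, which is at most $C/D$.

The average of $|h/(h-u)|$ is at most $C(1\wedge|h|)$, because $1/|u|$ is locally integrable in the plane.
By Lemma \ref{lem:h} (i), we have $(1\wedge|h|)\omega_j\leq\exp(-d_j^{1/15})$ on the line $d(w)=x_j$.
So the average of the second sum is at most $C\sum_j1/x_j\leq C/D$.
\end{proof}

Fix such a value $u$ and set
\begin{align}
E(w):=1-\frac{h(w)}{u},\qquad\varphi(q):=1-\frac{1}{E(1/q)}=\frac{h(1/q)}{h(1/q)-u}. \nonumber
\end{align}
The zeros of $E$ lie in $\Omega$.
By \eqref{goodValue} they are simple and avoid the lines $d(w)=x_j$.
By Jensen's formula, at most $CR^\rho$ of them have modulus at most $R$.
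At each zero $w$,
\begin{align}
0<|\Res_{1/w}\varphi|=\frac{|u|}{|w|^2|h'(w)|}\leq1. \label{residue}
\end{align}

We now define a downward skip-free chain with complex diagonal entries.
Let $n_{-1}:=0$ and $n_j:=m_0+\dots+m_j$, and call $\{n_{j-1}+1,\dots,n_j\}$ the \textit{$j$-th block}.
As $n$ runs over this block, let $\theta_n$ run over the reciprocals of the $m_j$ zeros of $E$ in $\{|w+d_j|<\eps(d_j)\}$.
Let the rate from $n$ to $n^-:=n-1$ be
\begin{align}
\beta_n:=\eps(d_j)\quad(n=n_{j-1}+1),\qquad\beta_n:=1/d_j-2s(d_j)\quad(n_{j-1}+1<n\leq n_j). \nonumber
\end{align}
For the chain with these rates and diagonal entries $\theta_n$, the functions in \eqref{key} are
\begin{align}
W^{(q)}(0,n):=\frac{P_{n-1}(q)}{\beta_n},\quad g^{(q)}(n):=\frac{1}{P_n(q)},\quad\text{where }P_n(q):=\prod_{i=1}^n\frac{q-\theta_i}{\beta_i}. \nonumber\end{align}
A telescoping sum gives the finite form of \eqref{key}, which is an identity of rational functions:
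\begin{align}
(q-\zeta)\sum_{i=1}^nW^{(\zeta)}(0,i)g^{(q)}(i)=1-\frac{P_n(\zeta)}{P_n(q)}. \label{keyFinite}
\end{align}

Let $\widetilde Z$ be the set of the remaining zeros of $E$.
We attach each $w\in\widetilde Z$ to the chain as a new state.
If $x_j<d(w)<x_{j+1}$, put
\begin{align}
\theta_w:=1/w,\qquad w^-:=n_j,\qquad\beta_w:=\eps(2d_j),\qquad g^{(q)}(w):=\frac{\beta_w}{(q-\theta_w)P_{n_j}(q)}. \nonumber
\end{align}
These states and the $j$-th block form the \textit{$j$-th stage}.
By \eqref{Omega}, it has at most $d_j^C$ elements.
With $g^{(q)}(0):=1$, every state $x\neq0$ satisfies
\begin{align}
(q-\theta_x)g^{(q)}(x)=\beta_xg^{(q)}(x^-). \label{recursion}
\end{align}
Since $\beta_x\to0$ and $\theta_x\to0$, the map $q\mapsto g^{(q)}$ is meromorphic on $\bC\setminus\{0\}$ with values in $\ell^\infty$.

The following estimate shows that the scale function is small where $\varphi$ is not.

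\begin{Lem}\label{lem:scale}
Let $n\leq n_j$ and $d(w)\geq x_j$.
Then $|P_n(1/w)|\leq\exp((\log d_j)^6)$.
If in addition $w\in\Omega$, $d(w)\leq x_{j+1}$ and $n\geq n_{(j-1)\vee0}$, then $|P_n(1/w)|\leq\exp(-d_j^{1/15})$.
\end{Lem}

\begin{proof}
For $l\leq j$ we have
\begin{align}
\Big|1+\frac{d_l}{w}\Big|^2=1-\frac{d_l(2d(w)-d_l)}{|w|^2}\leq1-\frac{d_ld_j}{5|w|^2}. \label{gain}
\end{align}
For $i$ in the $l$-th block,
\begin{align}
\frac{|1/w-\theta_i|}{\beta_i}\leq\frac{|1+d_l/w|+\eps(d_l)}{d_l\beta_i}. \nonumber
\end{align}
Here $d_l\beta_i\geq1-1/d_l$, except at the first element of the block, where $d_l\beta_i\geq\eps(d_l)$.
So the product over any part of the $l$-th block is at most $2/\eps(d_l)$.
Since $j+1\leq C\log d_j$, we obtain $|P_n(1/w)|\leq\exp(C(\log d_j)^5)$.

Under the additional assumptions, the product contains the whole block $l=(j-1)\vee0$.
By \eqref{Omega} and \eqref{gain}, we have $|1+d_l/w|+\eps(d_l)\leq1-cd_j^{-0.02}$ for this $l$.
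This improves the bound by the factor $\exp(-cd_j^{0.08})$, and $0.08>1/15$.
\end{proof}

Let $\Gamma_j$ be the positively oriented circle with diameter $[-1/x_j,0]$.
It is the image of the line $d(w)=x_j$ under $w\mapsto1/w$, completed by $0$.
For states $n$ and $w$ of the $j$-th stage, define
\begin{align}
\nu(n):=\frac{1}{2\pi\ii}\oint_{\Gamma_j}\varphi(\zeta)W^{(\zeta)}(0,n)d\zeta,\qquad\nu(w):=\frac{P_{n_j}(1/w)}{\beta_w}\Res_{1/w}\varphi. \nonumber
\end{align}

\begin{Lem}\label{lem:expansion}
For $x$ in the $j$-th stage, $|\nu(x)|\leq\eps(2d_j)$.
Moreover,
\begin{align}
\sum_{x\neq0}\nu(x)g^{(q)}(x)=\varphi(q) \label{expansion}
\end{align}
as meromorphic functions on $\bC\setminus\{0\}$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:scale}, we have $|P_n(1/w)|\leq\omega_j(w)$ on the line $d(w)=x_j$ for $n_{j-1}\leq n\leq n_j$.
For $j=0$, this uses that the line does not meet $\Omega$.
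Hence \eqref{goodValue} gives
\begin{align}
\oint_{\Gamma_j}|\varphi P_n|\,|d\zeta|\leq\exp(-d_j^{1/15})\qquad(n_{j-1}\leq n\leq n_j). \label{integral}
\end{align}
From this, \eqref{residue} and Lemma \ref{lem:scale}, we get $|\nu(x)|\leq\exp(-d_j^{1/15})/\eps(2d_j)\leq\eps(2d_j)$.
In particular $\nu$ is summable, and it suffices to prove \eqref{expansion} for $|q|\geq3$.

Set
\begin{align}
\varphi_j(q):=\frac{1}{2\pi\ii}\oint_{\Gamma_j}\frac{\varphi(\zeta)}{q-\zeta}\,\frac{P_{n_{j-1}}(\zeta)}{P_{n_{j-1}}(q)}\,d\zeta. \nonumber
\end{align}
The set $\Omega\cap\{d(w)\leq x_j\}$ is bounded, so $\varphi(\zeta)\to0$ as $\zeta\to0$ on or outside $\Gamma_j$.
The residue theorem therefore applies outside $\Gamma_0$ and between two consecutive circles.
Since $\varphi$ has no pole outside $\Gamma_0$ and vanishes at infinity, we have $\varphi_0=\varphi$.

In $\varphi_j$, use \eqref{keyFinite} to replace $n_{j-1}$ by $n_j$, and then move the remaining integral to $\Gamma_{j+1}$.
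The first step gives the terms of \eqref{expansion} from the $j$-th block.
In the second step, the poles $\theta_n$ of this block are canceled by $P_{n_j}$, and each other pole $1/w$ contributes $\nu(w)g^{(q)}(w)$.
Thus $\varphi_j-\varphi_{j+1}$ is the part of the sum in \eqref{expansion} over the $j$-th stage.
Finally $\varphi_j(q)\to0$ by \eqref{integral}, because $|P_n(q)|\geq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:removal}]
On the set of states $x\neq0$, let $A_0$ have the entries $A_0(x,x):=\theta_x$ and $A_0(x,x^-):=\beta_x$ $(x\neq1)$, and no others.
We restart the chain from $\nu$ when it reaches $0$:
\begin{align}
A(x,y):=A_0(x,y)+1\{x=1\}\beta_1\nu(y). \nonumber
\end{align}
Let $w_0'\in\widetilde Z$ be the zero within $\eps(D)$ of $w_0$.
Identify this state with the first coordinate in \eqref{model}, and put $Z:=\widetilde Z\setminus\{w_0'\}$.
In the $j$-th block we have $|\theta_n+1/d_j|\leq\eps(d_j)/2$, and in the $j$-th stage we have $d[x]<2d_j$.
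So \eqref{close} follows from the definition of $\beta$ and Lemma \ref{lem:expansion}.

We show that the spectrum of $A$ on $\ell^\infty$ is $\{0\}$.
As $A$ is compact, it is enough to exclude eigenvalues.
Let $Af=qf$ with $q\neq0$, and set $f(0):=\sum_x\nu(x)f(x)$.
Then $f$ satisfies \eqref{recursion}.

If $q$ is none of the $\theta_x$, then $f=f(0)g^{(q)}$.
Now \eqref{expansion} gives $f(0)/E(1/q)=0$, so $f=0$.
Suppose instead that $q=\theta_x$.
This $x$ is unique, since the zeros of $E$ are simple.
By \eqref{recursion}, $f$ vanishes at $x^-$, then at every smaller integer, and finally at $0$.
A solution of \eqref{recursion} vanishing at $0$ is determined by its value at $x$, so $f$ is a multiple $t\Res_{q}g$ of the residue of $g$.
Then $0=f(0)=t\Res_q\varphi$, and again $f=0$.

It remains to bound the resolvent.
Let $R\geq1$.
There is $R'\in[R,2R]$ which differs by at least $cR^{-\rho}$ from the modulus of every zero of $E$.
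For $|q|=1/R'$ we then have $|q-\theta_x|\geq cR^{-\rho-2}$ for all $x$.
Also $\beta_n/|q-\theta_n|\leq1/2$ in the blocks with $d_j\geq8R$, and the other blocks have at most $CR^{0.1}$ elements in total.
On the positive integers, $(q-A_0)^{-1}$ is lower triangular, and as in \eqref{potential} its entries for $i\leq n$ are
\begin{align}
g^{(q)}(n)W^{(q)}(0,i)=\frac{1}{q-\theta_i}\prod_{i<l\leq n}\frac{\beta_l}{q-\theta_l}. \nonumber
\end{align}
Their moduli are at most $2^{-(n-i)}\e^{CR}$.
The states of $\widetilde Z$ only lead into the chain, and $\sum_w\beta_w\leq1$.
Hence $\|(q-A_0)^{-1}\|\leq\e^{CR}$.

The matrix $A-A_0$ has rank one, so \eqref{recursion} and \eqref{expansion} yield
\begin{align}
(q-A)^{-1}=(q-A_0)^{-1}+E(1/q)(q-A_0)^{-1}(A-A_0)(q-A_0)^{-1}. \nonumber
\end{align}
By Lemma \ref{lem:h} (ii), its norm is at most $\exp(CR^\rho)$.
Cauchy's formula on $|q|=1/R'$ gives $\|A^n\|\leq R^{-n}\exp(CR^\rho)$.
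Taking $R=n^{1/\rho}$, we obtain \eqref{powers}.
\end{proof}

\section{Finite chains and iteration of the removal}\label{section:cells}

We now realize the summands of \eqref{model} by Markov chains.
We identify $\bC$ with $\bR^2$.
A complex matrix then becomes a real one, and its norm changes by a factor of at most $2$.

A \textit{cell of depth $d$} consists of a $Q$-matrix $G$ on a finite set $S$, an invariant probability $\pi$ of $G$, a complex square matrix $M$, and an $\bR$-linear bijection $V$ from $\bR^S$ to the space on which $M$ acts.
We require that the entries of $V$ and $V^{-1}$ are bounded by $2$ and that
\begin{align}
\begin{gathered}
V(G-s(d)I)=MV,\\
|S|\leq Cd^{0.1},\qquad\min\pi\geq s(d),\qquad\|G\|+\|M\|\leq C/d,
\end{gathered}\label{cell}
\end{align}
where $C$ is an absolute constant.
The elements of $S$ are the \textit{states} of the cell, and the indices of $M$ are its \textit{coordinates}.

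\begin{Lem}\label{lem:ladder}
For large $d$, there is a cell of depth $d$ with $M=(-s(d))\oplus J(d)$.
\end{Lem}

\begin{proof}
Write $s=s(d)$, $m=m(d)$ and $\beta=1/d-2s$.
Consider the chain on $\{0,\dots,m\}$ which goes from $n\geq1$ to $n-1$ at rate $\beta$, and from every state to $m$ at rate $s$.
With $r:=\beta/(\beta+s)$, its invariant probability is $\pi'(0)=r^m$ and $\pi'(n)=(1-r)r^{m-n}$ for $n\geq1$.
All these values exceed $2s$.
In the coordinates $\pi'(f)$ and $f(n)-f(0)$ $(1\leq n\leq m)$, its generator minus $s$ is $(-s)\oplus J(d)$.
Take two disjoint copies with equal weights, one for the real part and one for the imaginary part.
\end{proof}

\begin{Lem}\label{lem:cycle}
There is an absolute constant $c_0\in(0,1)$ with the following property.
If $d:=d(w)$ is large and $a(w)\leq4d^{0.01}$, there is a cell of depth $d$ with
\begin{align}
M=\mathrm{diag}(-s(d),1/w,1/w_2,\dots,1/w_l), \nonumber
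\end{align}
where $d(w_k)\geq c_0d$ and $a(w_k)\leq\frac67a(w)$ for $2\leq k\leq l$.
If $(1+1/d)a(w)\leq1/\sqrt3$, there are no $w_k$ and the cell has four states.
\end{Lem}

\begin{proof}
Write $s=s(d)$, $a=a(w)$ and $\zeta:=1/w+s$.
Since $\Re(1/w)=-1/(d(1+a^2))$, we have $\Re\zeta<0$ and $a':=|\Im\zeta|/|\Re\zeta|\leq(1+1/d)a$.
Let $L=2l+1\geq3$ be the least odd integer with $\cot(\pi/L)\geq a'$.
Then $L\leq C(1+a)$, and $L=3$ if $a'\leq1/\sqrt3$.
Put
\begin{align}
r:=\frac{|\Im\zeta|}{\sin(2\pi/L)},\qquad t:=|\Re\zeta|-|\Im\zeta|\tan(\pi/L)\geq0. \nonumber
\end{align}
On $\bZ/L\bZ$, let the chain go from $x$ to $x+1$ at rate $r$, and to a uniformly chosen point at rate $t$.
Add one isolated state $*$, and take the uniform invariant probability.

The coordinates of a real function $f$ are $\hat f(0)+\ii f(*)$ and the normalized Fourier coefficients $\hat f(\pm k)$, $1\leq k\leq l$.
Here the sign is fixed, and is $+$ exactly when $\Im\zeta\geq0$.
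The corresponding eigenvalues of $G-sI$ are $-s$ and
\begin{align}
1/w_k:=r(\e^{\pm2\pi\ii k/L}-1)-t-s, \nonumber
\end{align}
and $w_1=w$.

Since $|\Im\zeta|=a/(d(1+a^2))$, we have $\kappa:=r+t+s\leq C/d$.
The inequality $|1/w_k+\kappa|\leq\kappa$ then gives $d(w_k)\geq1/(2\kappa)\geq c_0d$.
Let $L\geq5$ and $k\geq2$.
As $\tan x/x$ is increasing and $L$ is minimal,
\begin{align}
a(w_k)\leq\cot\frac{2\pi}{L}\leq\frac{L}{2(L-2)}\cot\frac{\pi}{L-2}\leq\frac56a'\leq\frac67a. \nonumber
\end{align}
\end{proof}

We fix the parameters.
Choose $b\geq50$ with $0.99\,c_0\,(0.91)^{-b}\geq2$, and put $K:=4/c_0$ and $\sigma:=2b/(2b+1)$.
We treat two cases at once, taking a profile from Lemma \ref{lem:profile} in each:
\begin{itemize}
\item[(A)] $\rho=1$ and $\Sigma=\Sigma_{0.01}\cup\Sigma_{K,\sigma}$.
\item[(B)] $\rho>3$ and $\Sigma=\Sigma_\delta$, where $\tan(\pi/(2\rho))<\delta<1/\sqrt3$.
\end{itemize}
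Last of all, we take a large integer $k_0$ and put $D_0:=\frac54\,2^{k_0}$.

The iteration starts with the cell of Lemma \ref{lem:cycle} for $w=-D_0$.
Its two coordinates are the \textit{targets} of generation $0$.
We denote a target by the reciprocal $w_0$ of its diagonal entry, although different targets may have the same value.

Given a target $w_0$, apply Proposition \ref{prop:removal} to it.
Create a new cell for each $w\in Z$ by Lemma \ref{lem:cycle}, which applies by \eqref{Omega}.
Create a new cell for each $d_j$ by Lemma \ref{lem:ladder}.
The \textit{group} of the target consists of the target itself and of the coordinates of the new cells which carry the summands $(1/w)$ and $J(d_j)$.
It is the index set of \eqref{model}.
All other coordinates of the new cells are targets of the next generation, and we call them the \textit{children} of $w_0$.

\begin{Lem}\label{lem:count}
For large $k_0$, the following holds:
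\begin{enumerate}
\item Every target has depth at least $D_0$ and satisfies \eqref{admissible}, so the iteration can be continued indefinitely.
\item The total number $N_k$ of states in the cells of depth less than $2^{k+1}$ is at most $2^{Ck^2}$, where $C$ does not depend on $k_0$.
\item In case (B), every child is of the form $-1/s(d)$, where $d$ is the depth of its cell, and every cell from Lemma \ref{lem:cycle} has four states.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\bar a(w):=a(w)\vee\frac14$ and $\Phi_\beta(w):=d(w)\bar a(w)^{-\beta}$.
We claim that every child $w'$ of a target $w_0$ satisfying \eqref{admissible} obeys
\begin{align}
\Phi_\beta(w')\geq2\Phi_\beta(w_0)\qquad(\beta=b,2b). \label{progress}
\end{align}
Let $D=d(w_0)$.
If $w'=-1/s(d)$, then $d(w')\geq2D$ and $\bar a(w')=1/4$, so \eqref{progress} is clear.
In case (B), a real target has $a(w)\leq\delta<1/\sqrt3$ on $\Omega$.
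So it has no other children, and (iii) follows by induction.

In case (A), let $w'$ be one of the points $w_k$ of Lemma \ref{lem:cycle} for some $w\in Z$.
Then $a(w)\geq1/2$, so that $\bar a(w')\leq\frac67a(w)$.
Write $w=w_0+Dz$ or $w=-D+Dz$ with $z\in\Sigma$.
In both cases
\begin{align}
d(w)=D(1-\Re z),\qquad a(w)\leq\frac{a(w_0)+|\Im z|}{1-\Re z}. \nonumber
\end{align}
If $z\in\Sigma_{0.01}$, then $a(w)\leq a(w_0)/0.99+0.01\leq1.06\,\bar a(w_0)$.
Hence $\bar a(w')\leq0.91\,\bar a(w_0)$ and $d(w')\geq0.99\,c_0D$, and \eqref{progress} follows from the choice of $b$.
If $z\in\Sigma_{K,\sigma}$, then
\begin{align}
\bar a(w')\leq\bar a(w_0)(1+|z|)^{1-\sigma},\qquad d(w')\geq4D(1+|z|)^\sigma, \nonumber
\end{align}
and \eqref{progress} follows from $2b(1-\sigma)=\sigma$.

The targets of generation $0$ have $\Phi_\beta\geq4^\beta D_0$, and $\Phi_\beta\leq4^\beta d$ holds always.
By induction, a target of generation $g$ has depth at least $2^gD_0$ and satisfies $\Phi_{2b}\geq1$.
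The latter gives $a\leq d^{1/(2b)}\leq d^{0.01}$, and (i) is proved.

Consider a cell of depth at most $R$, where $R\geq2$, other than the initial one.
The target which created it has depth at most $2R$, and so its generation is at most $\log_2(2R)$.
By \eqref{progress}, this target and all its ancestors have depth
\begin{align}
d=\Phi_b^2/\Phi_{2b}\leq\Phi_b^2\leq CR^2. \nonumber
\end{align}
They therefore lie in cells of depth at most $CR^2$.
By Proposition \ref{prop:removal}, \eqref{Omega} and \eqref{cell}, the cells of such depth created by one target have at most $R^C$ states in total.
Hence the cells of depth at most $R$ have at most $R^{C\log R}$ states, which is (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:growth}}\label{section:proof}

From now on $G$, $M$ and $V$ denote the direct sums over all cells.
The groups form a partition of the set of all coordinates.
Let $A$ be the direct sum, over all targets, of the matrices given by Proposition \ref{prop:removal}.
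Then \eqref{close} and \eqref{powers} hold for $A$ and $M$, because the constant in \eqref{powers} does not depend on the target.

Let $S_k$ be the set of states of the cells with depth in $[2^k,2^{k+1})$.
We call these the states of \textit{level $k$} and write $s_k:=2^{-k^3}$.
Every cell has depth at least $0.99D_0$, and the target $-D_0$ creates cells of all the depths $\frac32\,2^jD_0$.
So $S_k$ is non-empty exactly when $k\geq k_0$.
We add one more state $o$, on which $G$ is zero.

\begin{Prop}\label{prop:Q}
Let $k_0$ be large.
In both cases (A) and (B), there is a $Q$-matrix $Q$ on $\{o\}\cup\bigcup_kS_k$ with positive off-diagonal entries and a finite invariant measure, such that $Q-G$ is summable and $\|Q^n\|\leq C^nn^{-n/\rho}$ for $n\geq1$.
\end{Prop}

\begin{proof}
On $\bigcup_kS_k$, consider the real matrix
\begin{align}
Q':=V^{-1}AV=G-\Lambda+P,\qquad P:=V^{-1}(A-M)V, \nonumber
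\end{align}
where $\Lambda$ is diagonal and equal to $s_k$ on $S_k$.
Every coordinate $x$ of a cell of depth $d$ has $d[x]\geq c_0d$.
Let $p_k$ be the sum of $|P(x,y)|$ over the pairs in which $x$ or $y$ has level at least $k$.
By \eqref{close} and Lemma \ref{lem:count} (ii),
\begin{align}
p_k\leq\sum_{l\geq k}2^{Cl^2}\eps(c_02^l)\leq s_k^5\qquad(k\geq k_0). \label{Psmall}
\end{align}
In the same way, $\Lambda$, $V^{-1}(A-M)$ and $(A-M)V$ are summable.
By \eqref{cell}, the matrices $V^{-1}M$ and $MV$ have finite norm.
Hence
\begin{align}
\|(Q')^n\|\leq\|V^{-1}A\|\,\|A^{n-2}\|\,\|AV\|\leq C\|A^{n-2}\|\qquad(n\geq2). \label{Qprime}
\end{align}

The off-diagonal entries of $Q'$ may be negative, and we correct this by a change of basis.
Let $\pi_k$ be the average of the invariant probabilities of the cells of level $k$.
Then $\pi_k\geq s_k/N_k\geq s_k^2$ on $S_k$.
Put
\begin{align}
\mu:=\delta_o+\sum_{k\geq k_0}s_k\pi_k,\qquad B_k:=\{o\}\cup\bigcup_{l\leq k}S_l. \nonumber
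\end{align}
Let $\mu_k$ be $\mu$ conditioned on $B_k$, so that $\mu_k\geq s_k^3/2$ on $B_k$.
Define matrices $U$ and $U'$ by
\begin{align}
Uf&:=f-\frac{\mu(f)}{\mu(B_{k-1})}1_{B_{k-1}}\quad\text{for $f$ supported on $S_k$}, \nonumber\\
U'f(x)&:=f(x)-\mu_k(f)\quad\text{for }x\in S_k. \nonumber
\end{align}
Their entries are bounded by $1$, and $\|U\|\leq2$ and $\|U'\|_\infty\leq2$.
Direct substitution gives $U'U=I$, $U'1=0$ and $\mu U=0$.
So the matrix
\begin{align}
Q:=UQ'U' \nonumber
\end{align}
satisfies $Q1=0$, $\mu Q=0$ and $Q^n=U(Q')^{n-1}(Q'U')$.

The matrix $G$ annihilates the functions which are constant on each $S_k$, and $\pi_kG=0$.
Therefore $GU'=G$ and $UGU'=G$.
The matrices $(P-\Lambda)U'$ and $Q-G=U(P-\Lambda)U'$ are summable.
In particular $\|Q'U'\|<\infty$, and the bound for $\|Q^n\|$ follows from \eqref{Qprime} and \eqref{powers}.

We finally check positivity.
Let $\cE_kf$ equal $\mu_k(f)$ on $B_k$ and $f$ elsewhere, so that $\cE_{k_0-1}=I$.
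Then $U(1_{S_k}U'f)=\cE_{k-1}f-\cE_kf$, and summation by parts gives
\begin{align}
Q=G+\sum_{k\geq k_0}(s_k-s_{k+1})(\cE_k-I)+UPU'. \label{Qformula}
\end{align}
Let $x\neq y$, and let $k$ be the least index with $x,y\in B_k$.
The middle term of \eqref{Qformula} contributes at least $(s_k-s_{k+1})\mu_k(y)\geq s_k^4/4$ to $Q(x,y)$.
The entry $U(x,x')$ vanishes when $x'$ has a lower level than $x$, and $U'(y',y)$ vanishes when $y'$ has a lower level than $y$.
Hence $|UPU'(x,y)|\leq p_k\leq s_k^5$ by \eqref{Psmall}, and $Q(x,y)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Take $Q$ from Proposition \ref{prop:Q} in case (A).
The restriction of $G$ to the finite set $S_k$ has norm at most $C2^{-k}$.
So $Q$ is the norm limit of its finite truncations, and $|Q(x,x)|$ attains its maximum at some state.
Label the states by $\bN$ so that this state is $0$, and put $T:=I+Q/|Q(0,0)|$.

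All assertions are now clear except the second bound in \eqref{growth}.
From $\|(T-I)^k\|\leq C^k/k!$ and $\binom{n+k}{k}=\sum_j\binom nj\binom kj$, we obtain
\begin{align}
\|T^{-n}\|\leq\sum_{k\geq0}\binom{n+k}{k}\frac{C^k}{k!}=\e^C\sum_{j\geq0}\binom nj\frac{C^j}{j!}\leq\e^C\sum_{j\geq0}\frac{(Cn)^j}{(j!)^2}\leq\e^{C+2\sqrt{Cn}}. \nonumber
\end{align}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
Sufficiency is the content of the theorems of Zhang and Drnov\v{s}ek quoted in the Introduction.
For $0<\eta\leq1$, the stochastic matrix $I+\eta(T-I)$ has the diagonal entry $1-\eta$ and satisfies \eqref{growth} with $\eta C$ in place of $C$.
Taking $\eta$ small proves necessity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Restrict $T-I$ to $\{0,\dots,N\}$ and adjust the diagonal so that the row sums vanish.
The resulting $Q$-matrices $Q_N$, extended by zero, converge to $T-I$ in $\|\cdot\|_\infty$.
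Since $\|T-I\|_\infty=2$, this gives the upper bound in (i).
By \eqref{growth} we also have $\|\e^{-t(T-I)}\|_\infty\leq\exp(2\sqrt{Ct})$.
So $\|\e^{-tQ_N}\|_\infty\leq M$ for $t=(\log M)^2/(16C)$ and large $N$, which proves (ii).

For the lower bound in (i), we may assume $n\geq2$.
Choose $x$ with $2|Q(x,x)|=\|Q\|_\infty$.
Note that $Q^n\neq0$, because $\tr Q<0$.
On $[0,\infty)$, the function $t\mapsto\e^{tQ}(x,x)$ is bounded by $1$, and its $n$-th derivative is bounded by $\|Q^n\|_\infty$.
Its Taylor polynomial of degree $n-1$ is therefore bounded by $2$ on $[0,t_0]$, where $t_0:=(n!/\|Q^n\|_\infty)^{1/n}$.
Markov's inequality for the derivative of a polynomial gives $|Q(x,x)|\leq4n^2/t_0\leq4\e n\|Q^n\|_\infty^{1/n}$.
\end{proof}

\section{The critical exponent for the Schatten classes}\label{section:Schatten}

We first deduce the negative half of Theorem \ref{thm:Schatten} from case (B).

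\begin{proof}[Proof of Theorem \ref{thm:Schatten} (ii)]
Take $3<\rho<p$ and let $Q$ be given by Proposition \ref{prop:Q} in case (B).
Define $T$ from $Q$ as in the proof of Theorem \ref{thm:growth}.
Summable matrices are of trace class, so it is enough to show that $G\in\cS_p$.

A cell of depth $d$ with state set $S$ contributes at most $C|S|d^{-p}$ to $\|G\|_{\cS_p}^p$.
Consider a target of depth $D$.
It is real, and so $0.99D\leq|w|\leq2d(w)$ on $Z$.
By Lemma \ref{lem:count} (iii) and the bound on the number of points of $Z$, the cells created by this target contribute at most
\begin{align}
C\sum_{w\in Z}|w|^{-p}+C\sum_{j\geq0}d_j^{0.1-p}\leq CD^{\rho-p}. \nonumber
\end{align}
Apart from $-D_0$, the targets have the depths $1/s_k$, and each value occurs at most $N_k$ times.
Since $\sum_k2^{Ck^2}2^{-(p-\rho)k^3}<\infty$, the assertion follows.
\end{proof}

For the positive half we use standard facts from \cite{Simon}.
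If $Q\in\cS_3$, then its diagonal belongs to $\ell^3$, its finite truncations converge to $Q$ in $\cS_3$, and their cubes converge to $Q^3$ in trace norm.
By Lidskii's theorem, a trace class operator with spectrum $\{0\}$ has trace zero.

\begin{proof}[Proof of Theorem \ref{thm:Schatten} (i)]
Put $Q:=T-I\in\cS_3$ and $Q(x):=-Q(x,x)$.
Since $T(x,x)^n\leq T^n(x,x)$ and $T$ has spectral radius $1$, we have $Q(x)\geq0$.
We must show that $Q(x)=0$ for every $x$.

A \textit{loop at $x$} is a path $x=x_0,x_1,\dots,x_n=x$ such that $x_{i-1}\neq x_i$ and $Q(x_{i-1},x_i)>0$ for all $i$, and $x_i\neq x$ for $0<i<n$.
For $\lambda>0$, give it the weight
\begin{align}
\prod_{i=1}^n\frac{Q(x_{i-1},x_i)}{\lambda+Q(x_{i-1})}, \nonumber
\end{align}
and let $f_\lambda(x)$ be the total weight of the loops at $x$.
Expanding in paths and summing over the steps which stay in place, we obtain
\begin{align}
\sum_{n\geq0}\frac{T^n(x,x)}{(1+\lambda)^{n+1}}=\frac{1}{\lambda+Q(x)}\sum_{k\geq0}f_\lambda(x)^k. \nonumber
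\end{align}
The left side is finite, so $f_\lambda(x)<1$.
Let $\lambda\to0$.
Then no loop contains a state $y$ with $Q(y)=0$, and the total weight at $\lambda=0$ is at most $1$.
Let $f(x)\leq1$ be the part of this weight carried by the loops of length three.

By Lidskii's theorem,
\begin{align}
0=\tr Q^3=&-\sum_xQ(x)^3-3\sum_{x\neq y}Q(x)Q(x,y)Q(y,x) \nonumber\\
&+\sum_{x,y,z\text{ distinct}}Q(x,y)Q(y,z)Q(z,x). \nonumber
\end{align}
Each non-zero term of the last sum is the weight of a loop multiplied by
\begin{align}
Q(x)Q(y)Q(z)\leq\tfrac13\big(Q(x)^3+Q(y)^3+Q(z)^3\big). \nonumber
\end{align}
By cyclic symmetry, the last sum is at most $\sum_xQ(x)^3f(x)\leq\sum_xQ(x)^3<\infty$.
So equality holds throughout.
That is, $Q(\cdot)$ is constant along every loop of length three, and $f(x)=1$ whenever $Q(x)>0$.

Suppose that $Q(x)>0$ for some $x$.
Then every loop at $x$ has length three.
Every other state communicating with $x$ lies on a loop at $x$, so $Q(\cdot)$ is constant on the communicating class $B$ of $x$.
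Since $\sum_yQ(y)^3<\infty$, this class is finite.
The restriction $Q_B$ satisfies $\tr Q_B^n=\sum_{y\in B}Q^n(y,y)$, and hence $|\tr Q_B^n|^{1/n}\to0$.
Thus $Q_B$ is nilpotent, which contradicts $\tr Q_B<0$.
\end{proof}

\appendix

\section{Entire functions which are small outside a sector}

The function in Lemma \ref{lem:profile} (i) is of the classical Mittag-Leffler kind and is obtained by rotating a contour.
For (ii), we cut off its density so that it has exponential type.

\begin{proof}[Proof of Lemma \ref{lem:profile}]
In (i), let $\rho_0:=\rho$.
In (ii), let $\delta:=0.01$ and take $\rho_0>3$ with $\tan(\pi/(2\rho_0))<\delta$.
Put $\psi:=\arctan\delta$ and $\tau:=\rho_0/(\rho_0-1)>1$.
Then we can choose an angle $\alpha$ with $\pi/2-\psi<\alpha<\pi/(2\tau)$.
By symmetry, it is enough to prove the decay estimates for $\Im z\geq0$.

(i) Set
\begin{align}
F_\infty(z):=\int_0^\infty\exp(-zt-t^\tau-1/t)dt. \nonumber
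\end{align}
Young's inequality gives $|F_\infty(z)|\leq\exp(C(1+|z|)^{\rho_0})$.
The part of the integral over $[1,2]$ gives $F_\infty(-x)\geq c_1\e^x$ for $x\geq0$.

Let $0\leq\arg z\leq\pi-\psi$, and rotate the contour to the ray $\arg t=-\alpha$.
On this ray
\begin{align}
\Re(zt+t^\tau+1/t)\geq c(|zt|+|t|^\tau+1/|t|)\geq c|z|^{1/2}+c|t|^\tau. \label{ray}
\end{align}
Hence $|F_\infty(z)|\leq C_1\exp(-c|z|^{1/2})$.
Choose $\Lambda\geq1$ with $c_1\e^{0.01\Lambda}\geq\e^2C_1$.
Then
\begin{align}
F(z):=\frac{F_\infty(\Lambda(z-0.01))}{\e C_1} \label{normalize}
\end{align}
is a $(\rho_0,\Sigma_\delta)$-profile.

(ii) Take an integer $n$ so large that $\vartheta:=n/(n+1)$ satisfies
\begin{align}
\vartheta>\sigma\qquad\text{and}\qquad\tau(1-\sigma/\vartheta)+\sigma>1. \label{exponents}
\end{align}
For $X\geq4$, the function
\begin{align}
F_X(z):=\int_0^X\exp\big(-zt-t^\tau-1/t-(1-t/X)^{-n}\big)dt \nonumber
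\end{align}
has exponential type, and $F_X(-x)\geq c_1\e^x$ for $x\geq0$ with a new constant $c_1$ independent of $X$.
We claim that, for every $K'>0$ and all sufficiently large $X$,
\begin{align}
|F_X(z)|\leq C_1\exp(-c|z|^{1/2}) \label{claim}
\end{align}
whenever $0\leq\arg z\leq\pi-\psi$ and $-\Re z\leq K'(1+|z|)^\sigma$.
Here $C_1$, $c$ and the constants below are independent of $K'$ and $X$.
Given the claim, choose $\Lambda$ as in (i), then $K':=2\Lambda(K+1)$, and then $X$.
The formula \eqref{normalize} with $F_X$ in place of $F_\infty$ defines the required profile.

If $\arg z\leq\pi/3$, then \eqref{ray} holds for real $t>0$ and gives \eqref{claim}.
Otherwise $\Im z\geq c|z|$.
We then integrate along the polygon with vertices
\begin{align}
0,\qquad\tfrac12X\e^{-\ii\alpha},\qquad X(1-\eta\e^{\ii\eta}),\qquad X. \nonumber
\end{align}
Here $\eta>0$ is fixed so small that $n\eta\leq\pi/3$ and the polygon lies in the sector $\{-\alpha\leq\arg t\leq0,\ |t|\leq X\}$.
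The deformation is allowed because the integrand is bounded near $0$ and $X$ between the two contours.
On the first side, $|1-t/X|\geq1/2$ and \eqref{ray} holds, so this side satisfies the bound \eqref{claim}.

On the other two sides, with $y:=|1-t/X|$, we have
\begin{align}
-\Im t\geq cXy,\qquad\Re t^\tau\geq cX^\tau,\qquad\Re(1-t/X)^{-n}\geq\tfrac12y^{-n}-C. \nonumber
\end{align}
Moreover $|z|Xy+y^{-n}\geq(X|z|)^\vartheta$ and $X^\tau\geq X^\vartheta$.
So the modulus of the integrand is at most
\begin{align}
C\exp\big(K'X(1+|z|)^\sigma-cY\big),\qquad Y:=X^\tau+(X(1+|z|))^\vartheta. \nonumber
\end{align}
The weighted inequality of arithmetic and geometric means gives
\begin{align}
Y\geq X^{\tau(1-\sigma/\vartheta)+\sigma}(1+|z|)^\sigma. \nonumber
\end{align}
By \eqref{exponents}, the exponent is at most $-cY/2$ once $X$ is large.
These two sides therefore contribute at most $CX\e^{-cY/2}\leq C\exp(-c|z|^{1/2}/2)$, and \eqref{claim} follows.
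\end{proof}

\end{document}
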